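\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A short proof of a Willmore-type inequality]
{A short proof of the Willmore-type inequality in unbounded convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
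We give a short proof of the following inequality of Jia, Wang, Xia and Zhang.
If a compact hypersurface $\Sigma$ cuts a bounded domain out of an unbounded
closed convex set $K\subset\R^{n+1}$ $(n\ge2)$ and satisfies a one-sided contact
angle condition, then
\[
\frac1{n+1}\int_\Sigma F(\nu)|H^F|^n\,\rd A\ge \AVR_F(K)\,|\W|,
\]
where $F$ is a Minkowski norm with Wulff ball $\W$. By maximizing linear
functions, we show that the anisotropic Gauss map of $\Sigma$ attains every
direction interior to the recession cone of $K$. Both the inequality and its
rigidity follow from this. We also determine the equality cases when $\Sigma$ is
disconnected or $\AVR_F(K)=0$, where the original rigidity statement has to be
amended.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Willmore and Chen \cite{Wil68,Che71}, the normalized
mean curvature $H$ of the boundary of a smooth bounded domain
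$\Omega\subset\R^{n+1}$, $n\ge2$, satisfies
\[
\frac1{n+1}\int_{\p\Omega}|H|^n\,\rd A\ge|\B^{n+1}|,
\]
and only balls give equality. Agostiniani--Fogagnolo--Mazzieri \cite{AFM20}
extended this to complete manifolds of nonnegative Ricci curvature, where the
right-hand side is multiplied by the asymptotic volume ratio. Wang \cite{Wan23}
then derived their result from the Heintze--Karcher comparison theorem.

This paper concerns the analogue for unbounded convex sets, due to
Jia--Wang--Xia--Zhang \cite{JWXZ24}. We begin with the setting, which is fixed
throughout. Let $K\subset\R^{n+1}$, $n\ge2$, be an unbounded closed convex set.
Write $\Reg(\p K)$ for the part of $\p K$ that is locally a $C^1$-hypersurface,
and $\bar N$ for the outer unit normal there. Let $\Sigma\subset K$ be a compact
embedded $C^2$-hypersurface that meets $\p K$ transversally along
$\p\Sigma=\Sigma\cap\p K\subset\Reg(\p K)$. Let $\Omega$ be the bounded domain
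that $\Sigma$ cuts out of $K$, and $\nu$ the unit normal of $\Sigma$ pointing
out of $\Omega$. We take $\Omega$ relatively open in $K$, so that its relative
boundary is $\Sigma$. The \emph{solid cone over $\Sigma$ with center $x_0$} is
the set
\[
\{x_0+t(x-x_0):x\in\Sigma,\ t\ge1\},
\]
and $\AVR(K)=\lim_{R\to\infty}|K\cap R\,\B^{n+1}|/|R\,\B^{n+1}|$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{JWXZ24}}]\label{thm:iso}
If $\ip{\nu}{\bar N}\ge0$ along $\p\Sigma$, then
\[
\frac1{n+1}\int_\Sigma|H|^n\,\rd A\ge\AVR(K)\,|\B^{n+1}|.
\]
For connected $\Sigma$ and $\AVR(K)>0$, equality occurs exactly when $\Sigma$
lies on a sphere about some point $x_0$ and $K\setminus\Omega$ is the solid cone
over $\Sigma$ with center $x_0$.
\end{theorem}

This is the case $F(\xi)=|\xi|$ of the next theorem, which is the one we prove.
Let $F$ be a Minkowski norm, not necessarily even. It determines a Wulff ball
$\W$, an anisotropic normal $\nu_F$ and a normalized anisotropic mean curvature
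$H^F$; see Section \ref{sec:prelim}. Put
$\AVR_F(K)=\lim_{R\to\infty}|K\cap R\W|/|R\W|$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{JWXZ24}}]\label{thm:main}
If
\begin{equation}\label{eq:angle}
\ip{\nu_F}{\bar N}\ge0\quad\text{along }\p\Sigma,
\end{equation}
then
\begin{equation}\label{eq:main}
\frac1{n+1}\int_\Sigma F(\nu)|H^F|^n\,\rd A\ge\AVR_F(K)\,|\W|.
\end{equation}
For connected $\Sigma$ and $\AVR_F(K)>0$, equality occurs exactly when $\Sigma$
lies on a Wulff shape $x_0+r\,\p\W$ and $K\setminus\Omega$ is the solid cone
over $\Sigma$ with center $x_0$.
\end{theorem}

The two provisos in the last sentence are not written in \cite{JWXZ24}. We use
them only for the implication from equality to rigidity, and that implication is
false if either is dropped (Examples \ref{ex:cyl} and \ref{ex:two}). Theorem
\ref{thm:general} characterizes equality without them.

The proof in \cite{JWXZ24} adapts Wang's method. It estimates the volume of the
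anisotropic $R$-neighborhood of $\Omega$ in $K$ and lets $R\to\infty$. This
involves the distance function of the reflected norm $F(-\xi)$, focal times, an
angle comparison principle from \cite{JWXZ23}, and a separate computation of the
neighborhoods of Wulff balls. For rigidity, a modified convex set is constructed
and a monotonicity formula is applied to it.

We need none of these tools. Let $C$ be the recession cone of $K$. We prove that
\begin{equation}\label{eq:idea}
\p\W\cap\inte C\subset\nu_F\big(\{x\in\Sigma:\rd\nu(x)\ge0\}\big).
\end{equation}
Given $y=DF(z)$ on the left, we maximize $\ip{\cdot}{z}$ over $\overline\Omega$.
The maximum is attained at some $p\in\Sigma$, and the vector $y-\nu_F(p)$ must
vanish, since otherwise it would point into $\Omega$ and increase
$\ip{\cdot}{z}$. The area formula then gives \eqref{eq:main}. In the equality
case the cone does not have to be constructed, because it is a translate of $C$.

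Bounding curvature integrals through the Gauss image is a classical idea
\cite{CL57,Wil68,Che71}. It was used outside convex sets by
Choe--Ghomi--Ritor\'e \cite{CGR06} and Fusco--Morini \cite{FM23}. The closest
earlier argument is in \cite[Section 4]{JWXZ24}, where \eqref{eq:idea} is proved
for a half-space, by angle comparison, and yields a second proof of Theorem
\ref{thm:main} in that case. Our passage from \eqref{eq:idea} to \eqref{eq:main}
is the same as there. Covering the intersection of a Wulff ball and a convex
cone by the image of a contact set is also the idea of the ABP proof of
isoperimetric inequalities by Cabr\'e--Ros-Oton--Serra \cite{CRS16}. What we add
is the inclusion \eqref{eq:idea} for every $K$, its proof by one test vector,
and the rigidity argument based on it.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains the definitions and two elementary lemmas.
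Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section
\ref{sec:rest}, on which the proof does not depend, treats the remaining
equality cases.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations}
For $E\subset\R^{n+1}$, we write $\overline E$, $\inte E$ and $|E|$ for its
closure, interior and Lebesgue measure. The symbol $\p$ means the manifold
boundary for hypersurfaces and the topological boundary for other sets.

Near a point of $\p\Sigma$, the set $\Omega$ is the wedge on the inner sides of
the two transversal hypersurfaces $\Sigma$ and $\p K$. Thus, for $p\in\Sigma$
and $w\in\R^{n+1}$:
\begin{equation}\label{eq:inward}
\begin{gathered}
\text{if $\ip{w}{\nu(p)}<0$, and also $\ip{w}{\bar N(p)}<0$ in case
$p\in\p\Sigma$,}\\
\text{then $p+tw\in\Omega$ for all small $t>0$.}
\end{gathered}
\end{equation}

\subsection{Minkowski norms and anisotropic curvatures}
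A \emph{Minkowski norm} is a positively one-homogeneous function $F$, smooth and
positive on $\R^{n+1}\setminus\{0\}$, such that $A_F(z)=D^2F(z)|_{z^\perp}$ is
positive definite for every $z\in\Sn$. It is the support function of a smooth,
bounded, strictly convex open set $\W\ni0$, the \emph{Wulff ball}, and
$\Phi=DF:\Sn\to\p\W$ is the inverse of the Gauss map of $\p\W$; see
\cite[Sections 1.7 and 2.5]{Sch14}. So $\Phi(z)$ is the unique maximum point of
$\ip{\cdot}{z}$ on $\overline\W$:
\begin{equation}\label{eq:strict}
\ip{\Phi(z')}{z}<\ip{\Phi(z)}{z}=F(z)\qquad\text{for distinct }z,z'\in\Sn.
\end{equation}

The \emph{anisotropic normal} of $\Sigma$ is $\nu_F=\Phi(\nu)$. Its differential
$\rd\nu_F=A_F(\nu)\circ\rd\nu$ is an endomorphism of $T_x\Sigma$, conjugate to
the symmetric map $A_F^{1/2}\circ\rd\nu\circ A_F^{1/2}$. Hence it is
diagonalizable with real eigenvalues $\kappa^F_1,\dots,\kappa^F_n$, and these
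are nonnegative wherever $\rd\nu\ge0$. We set $H^F=\frac1n\sum_i\kappa^F_i$.

The next lemma is standard for $C^3$-hypersurfaces. For isotropic $C^2$-surfaces
it goes back to Hartman, and we adapt the known elementary argument for that
case; see \cite{Pau08}.

\begin{lemma}\label{lem:umbilic}
If $\rd\nu_F=H^F\,\mathrm{Id}$ on a connected, relatively open set
$U\subset\Sigma$, then $H^F$ is constant on $U$.
\end{lemma}

\begin{proof}
Near a point of $U\setminus\p\Sigma$, write $\Sigma$ as a graph over a cube in
its tangent plane, with coordinates $u_1,\dots,u_n$. Let $V$ be the orthogonal
projection of $\nu_F$ to this plane. Then $\p V_i/\p u_j=H^F\delta_{ij}$. So
$V_i$ depends only on $u_i$, and $H^F=V_1'(u_1)=V_2'(u_2)$ is constant on the
cube. Since $U\setminus\p\Sigma$ is connected and dense in $U$, the lemma
follows.
\end{proof}

\subsection{The recession cone of an unbounded convex set}
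The \emph{recession cone} of $K$ is the closed convex cone
\[
C=\{y\in\R^{n+1}:p+ty\in K\text{ for all }p\in K,\ t\ge0\}.
\]
It does not change when $K$ is translated or dilated. Since $K$ lies on one side
of its tangent plane at $p\in\Reg(\p K)$,
\begin{equation}\label{eq:normal}
\ip{y}{\bar N(p)}\le0\ \text{ for }y\in C,\qquad\text{and hence}\qquad
\ip{y}{\bar N(p)}<0\ \text{ for }y\in\inte C.
\end{equation}
The following formula also appears in \cite[Section 2]{JWXZ24}.

\begin{lemma}\label{lem:avr}
$\AVR_F(K)\,|\W|=|\W\cap C|$.
\end{lemma}

\begin{proof}
Fix $q\in K$. By convexity the sets $(K-q)/R$ decrease as $R$ increases, and
they all contain $C$. If $y$ lies in all of them, then for $p\in K$ and $t\ge0$,
\[
p+ty=\lim_{R\to\infty}\big[(1-\tfrac tR)p+\tfrac tR(q+Ry)\big]\in K.
\]
So their intersection is $C$, and $R^{-n-1}|K\cap(q+R\W)|\to|\W\cap C|$. The
center $q$ does not affect this limit, because
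$(R-c)\W\subset q+R\W\subset(R+c)\W$ whenever $\pm q\in c\W$ and $R>c>0$.
\end{proof}

\section{Proof of the Willmore inequality in unbounded convex sets}
\label{sec:proof}

From now on we assume \eqref{eq:angle}. Together with \eqref{eq:normal}, it
gives
\begin{equation}\label{eq:bdry}
\nu_F(x)\notin\inte C\qquad\text{for }x\in\p\Sigma.
\end{equation}
Consider the compact set
\[
\Gamma=\{x\in\Sigma:\ \nu_F(x)\in C,\ \rd\nu(x)\ge0\}.
\]

\begin{proposition}\label{prop:gauss}
$\p\W\cap\inte C\subset\nu_F(\Gamma)$.
\end{proposition}

\begin{proof}
Let $y=\Phi(z)\in\inte C$ with $z\in\Sn$, and let $p$ maximize $\ip{\cdot}{z}$
on $\overline\Omega=\Omega\cup\Sigma$. The ray $p+ty$, $t\ge0$, stays in $K$,
and $\ip{y}{z}=F(z)>0$. Hence $p$ cannot lie in the relatively open set
$\Omega$, so $p\in\Sigma$.

Suppose that $\nu(p)\ne z$, and put
\[
w=y-\nu_F(p)=\Phi(z)-\Phi(\nu(p)).
\]
By \eqref{eq:strict}, $\ip{w}{z}>0$ and $\ip{w}{\nu(p)}<0$. If $p\in\p\Sigma$,
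then also $\ip{w}{\bar N(p)}<0$, by \eqref{eq:normal} and \eqref{eq:angle}. Now
\eqref{eq:inward} gives $p+tw\in\Omega$ for small $t>0$, which contradicts the
maximality of $p$.

Thus $\nu(p)=z$ and $\nu_F(p)=y$. By \eqref{eq:bdry}, $p\notin\p\Sigma$, so the
second derivative test gives $\rd\nu(p)\ge0$. Hence $p\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The inequality.} Define $T(x,t)=t\,\nu_F(x)$ on $\Sigma\times[0,1]$. Since
$\rd\nu_F$ takes values in $T_x\Sigma$ and $\ip{\nu_F}{\nu}=F(\nu)$, the
Jacobian of this $C^1$-map is
\begin{equation}\label{eq:jac}
JT=t^nF(\nu)\,|\kappa^F_1\cdots\kappa^F_n|.
\end{equation}
By Proposition \ref{prop:gauss}, $T(\Gamma\times[0,1])$ contains
$\W\cap\inte C$. Moreover $|\p C|=0$, as $C$ is convex. The area formula and the
AM--GM inequality give
\begin{equation}\label{eq:chain}
\begin{aligned}
(n+1)|\W\cap C|
&\le\int_\Gamma F(\nu)\,\kappa^F_1\cdots\kappa^F_n\,\rd A\\
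&\le\int_\Gamma F(\nu)(H^F)^n\,\rd A
\le\int_\Sigma F(\nu)|H^F|^n\,\rd A.
\end{aligned}
\end{equation}
By Lemma \ref{lem:avr}, this is \eqref{eq:main}.

\medskip
\emph{Rigidity.} Suppose that equality holds in \eqref{eq:main} and that
$\AVR_F(K)>0$. The following three claims do not require $\Sigma$ to be
connected.

\medskip
\noindent\textbf{Claim 1.} \emph{There are a component $\Sigma_0$ of $\Sigma$, a
point $x_0$ and $r>0$ such that $\nu_F(x)=(x-x_0)/r\in C$ for all
$x\in\Sigma_0$.}

The relatively open set $U=\{H^F\ne0\}\subset\Sigma$ is nonempty, since both
sides of \eqref{eq:main} are positive. Equality in the last step of
\eqref{eq:chain} forces the open set $U\setminus\Gamma$ to be empty. Equality in
the AM--GM step and continuity then give $\kappa^F_1=\dots=\kappa^F_n>0$ on $U$,
so $\rd\nu_F=H^F\,\mathrm{Id}$ there. Let $\Sigma_0$ be a component of $U$. By
Lemma \ref{lem:umbilic}, $H^F$ equals a constant $1/r>0$ on $\Sigma_0$, and
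hence on its closure. This closure therefore lies in $U$, so $\Sigma_0$ is both
open and closed in $\Sigma$. Finally, $x-r\nu_F(x)$ has zero differential on
$\Sigma_0$, and $\Sigma_0\subset\Gamma$. This proves the claim.

\medskip
Translations and dilations change neither $C$ nor the two sides of
\eqref{eq:main}. So we may assume $x_0=0$ and $r=1$. Then $\nu_F(x)=x$ on
$\Sigma_0$, and $\Sigma_0\subset\p\W\cap C$.

\medskip
\noindent\textbf{Claim 2.} \emph{$\Sigma_0=\p\W\cap C$ and
$\p\Sigma_0=\p\W\cap\p C$.}

The set $\Sigma_0\setminus\p\Sigma_0$ is open in $\p\W$ and lies in the cone
$C$, so it lies in $\inte C$. By \eqref{eq:bdry}, $\p\Sigma_0$ does not meet
$\inte C$. Hence $\Sigma_0\setminus\p\Sigma_0=\Sigma_0\cap\inte C$ is a
nonempty, open and closed subset of $\p\W\cap\inte C$. The latter set is
connected, being the radial projection of $(\inte C)\setminus\{0\}$. So
$\Sigma_0\setminus\p\Sigma_0=\p\W\cap\inte C$, and the claim follows by taking
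closures.

\medskip
\noindent\textbf{Claim 3.} \emph{$K\setminus\W=C\setminus\W
=\{tx:x\in\Sigma_0,\ t\ge1\}$.}

The second equality follows from Claim 2. For $x\in\Sigma_0\subset K\cap C$ and
$t\ge1$ we have $tx=x+(t-1)x\in K$. It remains to show that $K\subset C$. If
$x\in\p\W\cap\p C=\p\Sigma_0$, then \eqref{eq:angle} and \eqref{eq:normal} give
\[
0\le\ip{\nu_F(x)}{\bar N(x)}=\ip{x}{\bar N(x)}\le0,
\]
so the line $\R x$ lies in the supporting hyperplane of $K$ at $x$.
Consequently the connected set $(\inte K)\setminus\{0\}$ does not meet $\p C$.
It contains $\Sigma_0\setminus\p\Sigma_0\subset\inte C$, so it lies in $C$.
Taking closures gives $K\subset C$ and proves the claim.

\medskip
Now let $\Sigma$ be connected, so that $\Sigma=\Sigma_0$. By Claim 3,
$K\setminus\Sigma$ is the union of the convex set $K\cap\W$ and the unbounded
connected set $\{tx:x\in\Sigma,\ t>1\}$. The set $\Omega$ is nonempty, bounded,
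and both open and closed in $K\setminus\Sigma$. Hence $\Omega=K\cap\W$, and
$K\setminus\Omega$ is the solid cone over $\Sigma$.

\medskip
\emph{The converse.} After the same normalization, suppose that
$\Sigma\subset\p\W$ and $K\setminus\Omega=\{tx:x\in\Sigma,\ t\ge1\}$. These rays
avoid $\Omega$, so $\nu$ is the outer normal of $\W$. Thus $\nu_F(x)=x$ and all
$\kappa_i^F=1$. Outside a bounded set, $K$ coincides with the cone
$C'=\{tx:x\in\Sigma,\ t\ge0\}$. Since $T(x,t)=tx$ is injective for $t>0$,
\eqref{eq:jac} yields
\[
\AVR_F(K)\,|\W|=|\W\cap C'|=|T(\Sigma\times[0,1])|
=\frac1{n+1}\int_\Sigma F(\nu)|H^F|^n\,\rd A.\qedhere
\]
\end{proof}

\section{The remaining equality cases}\label{sec:rest}

Two examples show that the provisos in Theorems \ref{thm:iso} and
\ref{thm:main} are necessary. In both, $F(\xi)=|\xi|$, and we write
$x=(x',x_{n+1})$ and $E_{n+1}=(0,1)$.

\begin{example}\label{ex:cyl}
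Let $K=\{|x'|\le1,\ x_{n+1}\ge0\}$ and $\Sigma=K\cap\{x_{n+1}=1\}$. Then
$\ip{\nu}{\bar N}=0$ along $\p\Sigma$, $H\equiv0$ and $\AVR(K)=0$. So equality
holds, although the connected hypersurface $\Sigma$ lies on no sphere.
\end{example}

\begin{example}\label{ex:two}
Let $K=\{x_{n+1}\ge|x'|\}$ and $\Omega=\{x\in K:x_{n+1}>\frac12,\ |x|<1\}$. Then
$\AVR(K)>0$, and $\Sigma$ is the disjoint union of the cap $K\cap\Sn$ and the
flat disk $K\cap\{x_{n+1}=\frac12\}$. Here
$\bar N=\frac1{\sqrt2}(x'/|x'|,-1)$. So $\ip{\nu}{\bar N}$ equals $0$ on the
boundary of the cap, and $1/\sqrt2$ on the boundary of the disk, where
$\nu=-E_{n+1}$. The cap alone gives equality and the disk contributes nothing.
Again equality holds, although $\Sigma$ lies on no sphere.
\end{example}

Components with $H^F\equiv0$ account for all such examples.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:angle}, and allow $\Sigma$ to be disconnected.
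\begin{enumerate}
\item If $\AVR_F(K)=0$, equality in \eqref{eq:main} is equivalent to
$H^F\equiv0$.
\item If $\AVR_F(K)>0$, equality in \eqref{eq:main} is equivalent to the
following: $\Sigma$ has a component $\Sigma_0=x_0+r(\p\W\cap C)$, $r>0$, on
which $\nu_F(x)=(x-x_0)/r$, and $H^F\equiv0$ on $\Sigma\setminus\Sigma_0$. In
this case $K\setminus(x_0+r\W)$ is the solid cone over $\Sigma_0$ with center
$x_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is immediate. By \eqref{eq:jac}, a component $\Sigma_0$ as in (2)
contributes exactly $|T(\Sigma_0\times[0,1])|=|\W\cap C|$ to the left-hand side
of \eqref{eq:main}. When such a component exists, equality therefore means that
$H^F$ vanishes on the rest of $\Sigma$. When equality holds, Claims 1 and 2
provide such a component, and Claim 3 gives the last assertion.
\end{proof}

\begin{remark}
For the half-space $K=\{x_{n+1}\ge0\}$, neither proviso has to be assumed.
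Clearly $\AVR_F(K)>0$. On any component of $\Sigma$, the function
$|x+LE_{n+1}|^2=|x|^2+2Lx_{n+1}+L^2$ attains its maximum off $\p\Sigma$ when $L$
is large. At such a point $\rd\nu$ is definite, so $H^F\ne0$. By Theorem
\ref{thm:general}, equality then forces $\Sigma$ to be connected. The capillary
inequalities \cite[Theorems 1.3 and 1.4]{JWXZ24} are the half-space case with a
linear function added to $F$. They are thus recovered with their equality cases
unchanged.
\end{remark}

\begin{thebibliography}{JWXZ24}

\bibitem[AFM20]{AFM20}
V.~Agostiniani, M.~Fogagnolo, and L.~Mazzieri,
\emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with
nonnegative Ricci curvature}, Invent. Math. \textbf{222} (2020), 1033--1101.

\bibitem[CRS16]{CRS16}
X.~Cabr\'e, X.~Ros-Oton, and J.~Serra,
\emph{Sharp isoperimetric inequalities via the ABP method},
J. Eur. Math. Soc. \textbf{18} (2016), 2971--2998.

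\bibitem[Che71]{Che71}
B.-Y. Chen,
\emph{On a theorem of Fenchel--Borsuk--Willmore--Chern--Lashof},
Math. Ann. \textbf{194} (1971), 19--26.

\bibitem[CL57]{CL57}
S.-S. Chern and R.~K. Lashof,
\emph{On the total curvature of immersed manifolds},
Amer. J. Math. \textbf{79} (1957), 306--318.

\bibitem[CGR06]{CGR06}
J.~Choe, M.~Ghomi, and M.~Ritor\'e,
\emph{Total positive curvature of hypersurfaces with convex boundary},
J. Differential Geom. \textbf{72} (2006), 129--147.

\bibitem[FM23]{FM23}
N.~Fusco and M.~Morini,
\emph{Total positive curvature and the equality case in the relative
isoperimetric inequality outside convex domains},
Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~102.

\bibitem[JWXZ23]{JWXZ23}
X.~Jia, G.~Wang, C.~Xia, and X.~Zhang,
\emph{Alexandrov's theorem for anisotropic capillary hypersurfaces in the
half-space}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No.~25.

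\bibitem[JWXZ24]{JWXZ24}
X.~Jia, G.~Wang, C.~Xia, and X.~Zhang,
\emph{Willmore-type inequality in unbounded convex sets},
arXiv:2409.03321 (2024).

\bibitem[Pau08]{Pau08}
A.~Pauly,
\emph{Fl\"achen mit lauter Nabelpunkten},
Elem. Math. \textbf{63} (2008), 141--144.

\bibitem[Sch14]{Sch14}
R.~Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition,
Cambridge University Press, 2014.

\bibitem[Wan23]{Wan23}
X.~Wang,
\emph{Remark on an inequality for closed hypersurfaces in complete manifolds
with nonnegative Ricci curvature},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{32} (2023), 173--178.

\bibitem[Wil68]{Wil68}
T.~J. Willmore,
\emph{Mean curvature of immersed surfaces},
An. \c{S}ti. Univ. ``Al. I. Cuza'' Ia\c{s}i Sec\c{t}. I a Mat. (N.S.)
\textbf{14} (1968), 99--103.

\end{thebibliography}

\end{document}
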